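\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Y}{\mathcal{Y}_g}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Optimal Smallness Conditions for the Vacuum Einstein Constraint Equations with Non-Constant Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum conformal constraint equations on a closed $n$-manifold without conformal Killing fields, with mean curvature $\tau$ and TT-tensor $\sigma\not\equiv0$. For positive Yamabe invariant, we prove that smallness of $\|\tau-\tau_0\|_{L^q}^{n-1}\|\sigma\|_{L^s}$, with $\tau_0$ constant, guarantees a solution if and only if $s\ge2$, $q>n$ and $\frac{n-1}{q}+\frac1s\le1$. This removes the derivative of $\tau$ from Nguyen's far-from-CMC theorem and shows that its $L^2$ norm of $\sigma$ is optimal. Similar statements hold in the other Yamabe classes. In particular, solvability of CMC data survives $L^q$-small changes of the mean curvature exactly when $q>n$.
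\end{abstract}

\tableofcontents

\section{Introduction}
A Lorentzian manifold of dimension $n+1$, $n\ge3$, solves the vacuum Einstein equations when its Ricci tensor vanishes. The metric $\widetilde g$ and the second fundamental form $\widetilde K$ of a spacelike hypersurface $M$ then obey the constraints
\[
R_{\widetilde g}-|\widetilde K|_{\widetilde g}^2+(\mathrm{tr}_{\widetilde g}\widetilde K)^2=0,\qquad
\Div_{\widetilde g}\widetilde K-d\,\mathrm{tr}_{\widetilde g}\widetilde K=0,
\]
and every smooth solution of the constraints arises in this way \cite{CBG}.

The conformal method of Lichnerowicz, Choquet-Bruhat and York (see \cite{BI}) starts from a metric $g$, a function $\tau$ and a TT-tensor $\sigma$, that is, a symmetric $2$-tensor with zero trace and divergence. It seeks a solution of the form
\[
\widetilde g=\varphi^{N-2}g,\qquad \widetilde K=\frac\tau n\,\widetilde g+\varphi^{-2}(\sigma+LW),
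\]
where $N=\frac{2n}{n-2}$ and $LW_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\Div W)g_{ij}$. Write $\alpha=\frac{4(n-1)}{n-2}$ and $\beta=\frac{n-1}{n}$, and let $\Delta\ge0$ be the Laplacian and $R$ the scalar curvature of $g$. The constraints become
\begin{subequations}\label{CE}
\begin{align}
\alpha\Delta\varphi+R\varphi+\beta\tau^2\varphi^{N-1}&=|\sigma+LW|^2\varphi^{-N-1},\label{CEa}\\
\Div LW&=\beta\varphi^N d\tau .\label{CEb}
\end{align}
\end{subequations}
Let $M$ be closed and let $\Y$ be the Yamabe invariant of $g$. Isenberg \cite{Isenberg} settled the case of constant mean curvature (CMC). For non-constant $\tau$, the results closest to ours are the following.
\begin{itemize}
\item Near-CMC existence theorems are due to Isenberg--Moncrief \cite{IM}, Allen--Clausen--Isenberg \cite{ACI} and Dahl--Gicquaud--Humbert \cite{DGH}. The last one requires $\tau>0$ and $\|d\tau/\tau\|_{L^n}$ small. Nguyen \cite[Theorem 4.7]{Nguyen} allows zeros of $\tau$ in a modified system, where $d\tau$ is replaced by an independent $1$-form.
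\item For $\Y>0$, Holst--Nagy--Tsogtgerel \cite{HNT} and Maxwell \cite{Maxwell09} treat arbitrary $\tau$ when $\sigma$ is small in $L^\infty$. Nguyen \cite[Theorem 4.8 and Remark 4.9]{Nguyen} only needs $\|d\tau\|_{L^p}^{n-1}\|\sigma\|_{L^2}$ to be small, with $p>n$. Coudray--Gicquaud \cite{CG} obtain existence and uniqueness of small-volume solutions for $\tau\in L^\infty\cap W^{1,n}$, under stronger conditions on $\sigma$. Their basic estimate involves $\|d\tau\|_{L^b}$ with $\frac1b=\frac1n+\frac1{2n-2}$.
\item Nonexistence results were proved by Isenberg--\'O Murchadha \cite{IOM} for $\sigma\equiv0$, and by Nguyen \cite{Nguyen2} for high powers of certain positive mean curvatures and large $\sigma$. Maxwell \cite{MaxwellModel} studied symmetric data with discontinuous $\tau$ on flat tori.
\end{itemize}

The general existence theorems in this list all use a bound on $d\tau$. We show that such a bound is unnecessary, and we find exactly which Lebesgue norms can replace it. Assume that $g$ has no conformal Killing field, and let $\tau_0$ be a constant. Put $\ell=0$ if $\Y>0$. If $\Y\le0$, take $\tau_0\ne0$ and put $\ell=|\tau_0|^{1-n}$. Our smallness condition is
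\begin{equation}\label{small}
\|\tau-\tau_0\|_{L^q}^{n-1}\bigl(\|\sigma\|_{L^s}+\ell\bigr)\le\epsilon .
\end{equation}
We call $(q,s)\in[1,\infty]^2$ \emph{admissible} if
\begin{equation}\label{range}
s\ge2,\qquad q>n,\qquad \frac{n-1}{q}+\frac1s\le1 .
\end{equation}

The first result (Theorem \ref{existence}) is that, for admissible exponents, \eqref{small} with $\epsilon=\epsilon(g,q,s)$ implies solvability. The pair $(2n-2,2)$ contains Nguyen's far-from-CMC theorem, by the Poincar\'e--Sobolev inequality. In every Yamabe class, $\tau$ may vanish, change sign and have arbitrarily large gradient. We also obtain weak solutions for data that lie only in $L^q\times L^s$.

The second result (Theorem \ref{nonexistence}) is the converse, for every smooth metric. If $\Y>0$, no other pair of exponents works. In particular, the $L^2$ norm in Nguyen's theorem cannot be replaced by an $L^s$ norm with $s<2$, even with a threshold that depends arbitrarily on $\tau$. If $\Y\le0$, we prove the converse for $q<\infty$; the case $q=\infty$, $s<2$ remains open. Note that our condition involves the size of $\sigma$, so it does not contain the near-CMC condition of \cite{DGH}. We make no claim about uniqueness.

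Section 2 fixes the notation and gives estimates for \eqref{CEa}. Section 3 proves existence. In Section 4 we construct a mean curvature, supported in a thin ring, which forces an a priori bound on all solutions, and we derive the counterexamples from it.

\section{Preliminaries}
Throughout, $M$ is closed and connected, $n\ge3$ and $n<p<\infty$. We are given
\begin{equation}\label{data}
\begin{aligned}
&\bullet\ \text{a metric $g\in W^{2,p}$ without non-zero conformal Killing fields,}\\
&\bullet\ \text{a function $\tau\in W^{1,p}$ and a constant $\tau_0$, with $\tau_0\ne0$ if $\Y\le0$,}\\
&\bullet\ \text{a TT-tensor $\sigma\in W^{1,p}$, with $\sigma\not\equiv0$ if $\Y\ge0$.}
\end{aligned}
\end{equation}
A solution of \eqref{CE} is a pair $(\varphi,W)$ of class $W^{2,p}$ with $\varphi>0$. We set $\E=\emptyset$ if $\Y>0$, and $\E=\{|\tau|<|\tau_0|/2\}$ otherwise. The letters $c,C$ denote positive constants that may change from line to line. We write $\|\cdot\|_b$ for the $L^b$ norm, and $s^*=\frac{ns}{n-s}$ for $s<n$.

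We use the Riesz potentials and maximal functions
\[
I_kf(x)=\int_M d(x,x')^{k-n}|f(x')|\,dv(x'),\qquad
\mathcal M_kf(x)=\sup_{0<r\le\operatorname{diam}M}r^{k-n}\int_{B(x,r)}|f|\,dv .
\]
Besides the maximal theorem and the Hardy--Littlewood--Sobolev (HLS) inequality, we need the following result.

\begin{Proposition}[Muckenhoupt--Wheeden \cite{MW}]\label{MW}
For $2\le s<\infty$ one has $\|I_1f\|_s\le C\|\mathcal M_1f\|_s$.
\end{Proposition}

This is proved on $\mathbb R^n$ in \cite{MW}; see also \cite[Theorem 3.6.1]{AH}. It passes to $M$ by a partition of unity. Indeed, away from the support of a localized piece of $f$, its Euclidean maximal function is at most $C\|f\|_1(1+|x|)^{1-n}\in L^s(\mathbb R^n)$, and $\|f\|_1\le C\inf\mathcal M_1f$.

The operator $\Div L:W^{2,b}\to L^b$ is an isomorphism for $1<b\le p$ (see \cite[Proposition 6]{CG}). By duality and interpolation,
\begin{equation}\label{Lb}
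\|V\|_{W^{1,b}}\le C\|\Div LV\|_{W^{-1,b}}
\end{equation}
for $\frac p{p-1}\le b\le p$, and for all $1<b<\infty$ when $g$ is smooth.

For $w\in L^\infty$, consider the Lichnerowicz equation
\begin{equation}\label{Lich}
\alpha\Delta\varphi+R\varphi+\beta\tau^2\varphi^{N-1}=w^2\varphi^{-N-1}.
\end{equation}

\begin{Proposition}[see \cite{Maxwell05,Maxwell09}]\label{standard}
Equation \eqref{Lich} has at most one positive solution in $W^{2,p}$, unless $\tau\equiv w\equiv0$. It has a solution between any ordered pair of positive sub- and supersolutions. If $w\not\equiv0$, it has a solution when $\Y>0$, and when $\Y=0$ and $\tau\not\equiv0$. It is invariant under $(g,\varphi,w)\mapsto(\psi^{N-2}g,\psi^{-1}\varphi,\psi^{-N}w)$ for positive $\psi\in W^{2,p}$.
\end{Proposition}

As in \cite{DGH,Nguyen}, we multiply \eqref{Lich} by $\varphi^{N+1}$. In terms of $u=\varphi^{(N+2)/2}$, for which $\varphi^N=u^{n/(n-1)}$, this gives
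\begin{equation}\label{identity}
\frac{\alpha}{N+2}\Delta(u^2)+\frac{4\alpha(N+1)}{(N+2)^2}|du|^2+Ru^2+\beta\tau^2u^{\frac{2n}{n-1}}=w^2 .
\end{equation}

\begin{Lemma}\label{LichEst}
There is $v_0=v_0(g)>0$ with the following property. Suppose that $\Vol(\E)\le v_0$, and that $w\not\equiv0$ if $\Y\ge0$. Then \eqref{Lich} has a unique positive solution $\varphi\in W^{2,p}$, which depends continuously on $w\in L^\infty$. With constants depending only on $g$ and $s$,
\begin{gather}
\|u\|_{W^{1,2}}\le C(\|w\|_2+\ell),\qquad \|u\|_{s^*}\le C(\|w\|_s+\ell)\quad(2\le s<n),\label{uLs}\\
\|u\|_\infty^2\le C\bigl(\|I_2(w^2)\|_\infty+\ell^2\bigr),\label{usup}\\
\int_{B(x,r)}|du|^2\le C\int_{B(x,2r)}(r^{-2}u^2+w^2)\qquad(0<r\le\operatorname{diam}M).\label{cacc}
\end{gather}
\end{Lemma}

\begin{proof}
Make the conformal change given by the first eigenfunction of $\alpha\Delta+R$. This function is positive and $C^1$, so only the constants are affected. We may thus assume that $R$ is continuous and has everywhere the sign of $\Y$.

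Existence needs a proof only when $\Y<0$. Small constants are then subsolutions. Let $\Lambda=1+\max|R|$. By the Sobolev inequality, $\alpha\Delta+R+\Lambda\one_{M\setminus\E}$ is coercive if $v_0$ is small. The preimage of $1$ under this operator is positive, and its large multiples are supersolutions.

The linearization of \eqref{Lich} at $\varphi$ maps $\varphi$ to $(N-2)\beta\tau^2\varphi^{N-1}+(N+2)w^2\varphi^{-N-1}$, which is nonnegative and not identically zero. So its first eigenvalue is positive, and the implicit function theorem gives continuity.

To get \eqref{cacc}, multiply \eqref{identity} by the square of a cutoff function and use Young's inequality. For the other estimates, note that if $\Y\le0$, then $\tau^2u^{2/(n-1)}\ge\frac14(u/\ell)^{2/(n-1)}$ outside $\E$. In all cases, therefore,
\[
Ru^2+\beta\tau^2u^{\frac{2n}{n-1}}\ge cu^2-C\ell^2-C\one_\E u^2,
\]
and \eqref{identity} yields
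\begin{equation}\label{subsol}
(\Delta+c)(u^2)+c|du|^2\le C(w^2+\ell^2+\one_\E u^2).
\end{equation}
Integrate this and use $\int_\E u^2\le v_0^{2/n}\|u\|_N^2$. For small $v_0$ we get the first bound in \eqref{uLs}, and hence the second one for $s=2$.

The Green function of $\Delta+c$ is positive and at most $Cd(x,x')^{2-n}$. Thus \eqref{subsol} also gives
\[
u^2\le C\bigl(I_2(w^2)+\ell^2+I_2(\one_\E u^2)\bigr).
\]
The kernel $d(x,x')^{2-n}\one_\E(x')$ defines an operator of norm at most $C$ on $L^1$ and at most $Cv_0^{2/n}$ on $L^\infty$. By interpolation, for small $v_0$ the last term can be absorbed in $L^b$ for all $\frac n{n-2}\le b\le\infty$. Taking $b=\infty$ gives \eqref{usup}. Taking $b=s^*/2$ and using HLS gives \eqref{uLs} for $2<s<n$.
\end{proof}

\begin{Remark}\label{scaling}
Let $r,t>0$. A pair $(\varphi,W)$ solves \eqref{CE} for $(g,\tau,\sigma)$ if and only if $(t^{\frac{n-2}2}\varphi,\,t^{n-1}r^{-1}W)$ solves it for $(r^{-2}g,\ rt^{-1}\tau,\ t^{n-1}r^{-1}\sigma)$. This change multiplies the pointwise norms of $\sigma$ and $LW$ by $t^{n-1}r$.
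\end{Remark}

\section{Existence without Derivatives of the Mean Curvature}
Our first main result is the following.

\begin{Theorem}\label{existence}
Let $(q,s)$ be admissible. There is $\epsilon=\epsilon(g,q,s)>0$ such that \eqref{CE} has a solution for all data \eqref{data} that satisfy \eqref{small}.
\end{Theorem}

Since $M$ has finite volume, we may decrease both exponents. It therefore suffices to treat the case
\begin{equation}\label{line}
2\le s<n,\qquad \frac{n-1}q+\frac1s=1 .
\end{equation}
Indeed, if $s<n$ we decrease only $q$. If $s\ge n$, we use that $q$ decreases to $n$ along \eqref{line} as $s$ increases to $n$.

The idea is to move the derivative in \eqref{CEb} from $\tau$ to $\varphi^N$. For $s>2$, H\"older's inequality would then call for an $L^s$ bound on $du$, which Lemma \ref{LichEst} does not provide. Proposition \ref{MW} lets us use only the averages of $|du|^2$ over balls.

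\begin{Lemma}\label{vector}
Assume \eqref{line} and let $\varphi$ be as in Lemma \ref{LichEst}. If $f\in W^{1,p}$ and $\Div LV=\varphi^Ndf$, then
\[
\|LV\|_s\le C(g,s)\,\|f\|_q\,(\|w\|_s+\ell)^{\frac n{n-1}} .
\]
\end{Lemma}

\begin{proof}
Put $D=\|w\|_s+\ell$ and $h=|f|u^{1/(n-1)}$. By \eqref{line}, $\frac1q+\frac1{(n-1)s^*}=\frac1n$. Hence \eqref{uLs} gives
\begin{equation}\label{hn}
\|h\|_n\le C\|f\|_qD^{\frac1{n-1}} .
\end{equation}
Write $\varphi^Ndf=d(f\varphi^N)-f\,d(\varphi^N)$, and note that $|f\varphi^N|=hu$ and $|f\,d(\varphi^N)|=\frac n{n-1}h|du|$. Every test field $Y$ satisfies $|Y|\le CI_1(|Y|+|\nabla Y|)$. So \eqref{Lb} and the symmetry of $I_1$ give
\[
\|LV\|_s\le C\|hu\|_s+C\|I_1(h|du|)\|_s .
\]
By \eqref{hn}, it is enough to bound both terms by $C\|h\|_nD$. The first is at most $C\|h\|_n\|u\|_{s^*}$. If $s=2$, HLS bounds the second by $C\|h\|_n\|du\|_2$. Both are controlled by \eqref{uLs}.

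If $s>2$, the Cauchy--Schwarz inequality and \eqref{cacc} give, pointwise,
\[
\mathcal M_1(h|du|)\le C\bigl(\mathcal M_0(h^2)\bigr)^{1/2}\bigl(\mathcal M_0(u^2)+I_2(w^2)\bigr)^{1/2}.
\]
Since $n>2$, the first factor has $L^n$ norm at most $C\|h\|_n$. The second has $L^{s^*}$ norm at most $CD$, by \eqref{uLs}, the maximal theorem and HLS. Proposition \ref{MW} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Assume \eqref{line}. If $\Y\le0$, then \eqref{small} gives $\|\tau-\tau_0\|_q\le\epsilon^{1/(n-1)}|\tau_0|$. So $\Vol(\E)\le v_0$ for small $\epsilon$.

Given a $1$-form $W\in C^1$, let $\varphi$ solve \eqref{Lich} with $w=|\sigma+LW|$. Lemma \ref{LichEst} applies, since $\|w\|_2\ge\|\sigma\|_2$ by orthogonality. Define $\mathcal TW$ by $\Div L(\mathcal TW)=\beta\varphi^Nd\tau$. The map $\mathcal T$ is continuous on $C^1$, and its fixed points give solutions of \eqref{CE}.

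Let $K_0=\|\sigma\|_s+\ell$. If $\|LW\|_s\le K_0$, Lemma \ref{vector} with $f=\tau-\tau_0$ gives
\[
\|L\mathcal TW\|_s\le C\|\tau-\tau_0\|_q(2K_0)^{\frac n{n-1}}\le C\epsilon^{\frac1{n-1}}K_0\le K_0
\]
for $\epsilon$ small. This fixes $\epsilon$.

Compactness follows from a bootstrap, as in \cite{GN,CG}, whose constants may depend on all the data. Choose $s=s_0<\dots<s_{k-1}<n<s_k<\infty$ with $\frac1{s_i}-\frac1{s_{i+1}}<\frac1n-\frac1p$. Suppose that $\|LW\|_{s_i}\le K_i$ with $i<k$. By \eqref{uLs}, $\varphi^N$ is bounded in $L^{s_i}$. So $\mathcal TW$ is bounded in $W^{2,b}$, where $\frac1b=\frac1{s_i}+\frac1p<1$. Hence $\|L\mathcal TW\|_{s_{i+1}}\le K_{i+1}$ for some constant $K_{i+1}$. Finally, if $\|LW\|_{s_k}\le K_k$, then $\varphi$ is bounded by \eqref{usup}, and $\mathcal TW$ is bounded in $W^{2,p}$.

Thus $\mathcal T$ maps the non-empty closed convex set
\[
\{W\in C^1:\ \|LW\|_{s_i}\le K_i\ \text{ for }0\le i\le k\}
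\]
into a precompact subset of itself. Schauder's theorem provides a fixed point.
\end{proof}

Since $\epsilon$ and $K_0$ involve no derivatives, we can pass to rough data, such as discontinuous mean curvatures. We then read $\varphi^Nd\tau$ as $d(\tau\varphi^N)-\tau\,d(\varphi^N)$.

\begin{Corollary}\label{rough}
Let $g$ and $\tau_0$ be as in \eqref{data}, and let $(q,s)$ be admissible. Let $\tau\in L^q$, and let $\sigma\in L^s\setminus\{0\}$ be a TT-tensor in the sense of distributions. If \eqref{small} holds with $\epsilon=\epsilon(g,q,s)$ small enough, then \eqref{CE} has a distributional solution with $\log\varphi,\ \varphi^{(N+2)/2},\ W\in W^{1,2}$ and with all terms of \eqref{CEa} in $L^1$.
\end{Corollary}

\begin{proof}
Assume \eqref{line}. Choose smooth $\tau_i\to\tau$ in $L^q$ and TT-tensors $\sigma_i\in W^{1,p}$ with $\sigma_i\to\sigma$ in $L^s$. The latter exist because the projection onto TT-tensors is bounded on $L^s$, by \eqref{Lb}. The preceding proof gives solutions $(\varphi_i,W_i)$ with $LW_i$ bounded in $L^s$ and $u_i$ bounded in $W^{1,2}\cap L^{s^*}$. We pass to subsequences freely. Then $u_i$ converges weakly in $W^{1,2}$, and $\varphi_i\to\varphi$ almost everywhere.

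For smooth $f$, the solutions of $\Div LV_i=\beta\varphi_i^Ndf$ are bounded in $W^{2,2}$, and $\|LW_i-LV_i\|_s\le C\|\tau_i-f\|_q$ by Lemma \ref{vector}. As $f$ can be taken arbitrarily close to $\tau$, the sequence $W_i$ is precompact in $W^{1,2}$. So $W_i\to W$ in $W^{1,2}$, and $w_i=|\sigma_i+LW_i|$ tends in $L^2$ to $w=|\sigma+LW|\not\equiv0$.

Integrating \eqref{identity} bounds $\int\tau_i^2\varphi_i^{2N}$. Dividing \eqref{Lich} by $\varphi_i$ and integrating then gives
\[
\int\bigl(\alpha|d\log\varphi_i|^2+w_i^2\varphi_i^{-N-2}\bigr)=\int\bigl(R+\beta\tau_i^2\varphi_i^{N-2}\bigr)\le C .
\]
By Fatou's lemma, $0<\varphi<\infty$ almost everywhere on $\{w>0\}$. With the Poincar\'e inequality, this shows that $\log\varphi_i$ is bounded in $W^{1,2}$. For every $a>0$,
\[
w_i^2\varphi_i^{-N-1}\le a\,w_i^2\varphi_i^{-N-2}+C(a)w_i^2,\qquad
\tau_i^2\varphi_i^{N-1}\le a\,\tau_i^2\varphi_i^{2N}+C(a)\tau_i^2 .
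\]
So both nonlinear terms of \eqref{CEa} are equi-integrable and converge in $L^1$.

Finally, $\tau_i\varphi_i^N$ converges weakly in $L^2$. Also $\tau_iu_i^{1/(n-1)}$ is bounded in $L^n$ by \eqref{hn}, and so converges strongly in $L^2$. As $du_i$ converges weakly in $L^2$, we can pass to the limit in \eqref{CEb}.
\end{proof}

\section{Ring-Shaped Mean Curvatures and Applications}
In this section $g$ is smooth. We prove that \eqref{range} cannot be relaxed.

\begin{Theorem}\label{nonexistence}
Let $g$ and $\tau_0$ be as in \eqref{data}, with $g$ smooth, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] For every TT-tensor $\sigma\in W^{1,p}\setminus\{0\}$, there is a smooth $\tau$ with $\|\tau-\tau_0\|_n\le\epsilon$ for which \eqref{CE} has no solution.
\item[(b)] Suppose that $(q,s)$ is not admissible, and that $\Y>0$ or $q<\infty$. Then there are smooth $\tau$ and $\sigma\not\equiv0$ which satisfy \eqref{small} and for which \eqref{CE} has no solution. If $\Y>0$ and $s<2$, one can choose $\tau$ independently of $\epsilon$.
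\end{itemize}
\end{Theorem}

We take from \cite{Nguyen2}, which builds on \cite[Proposition 1.6]{DGH}, the idea of raising a mean curvature to a high power, so that $|d\tau|$ dominates $\tau$. Those works use a global condition on $(g,\tau)$. We need an obstruction that fits into arbitrarily small balls of any metric, so we begin in Euclidean space.

\subsection{A Rigidity Property of Thin Rings}
Write $y=(y',y'')\in\mathbb R^2\times\mathbb R^{n-2}$ and $B_a=\{|y|<a\}$. Let $G>0$ be the fundamental solution of $\Delta$ on $\mathbb R^n$. Here $\Div LW=-\Delta W+\frac{n-2}n\,d\Div W$. For a compactly supported vector-valued measure $F$, let $\mathcal GF$ be the solution of $\Div LW=F$ that vanishes at infinity. It is given by a kernel homogeneous of degree $2-n$, and
\begin{equation}\label{flat}
|\mathcal GF|\le C\,G*|F|,\qquad \Div\mathcal GF=-\frac1{2\beta}\,G*\Div F .
\end{equation}
Let $\Gamma=\{|y'|=1,\ y''=0\}$ be the unit circle and $\varrho$ the distance to $\Gamma$. Put $\Omega=\{\delta<\varrho<2\delta\}$.

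\begin{Lemma}\label{ring}
The following holds for small $\delta\in(0,\frac1{10})$. If $\mu\ge0$ is a finite measure on $\overline\Omega$ and $W=\mathcal G(\mu\,d\varrho)$ satisfies $LW=0$ in $\Omega$, then $\mu=0$.
\end{Lemma}

\begin{proof}
Since $\Div LW=0$ in $\Omega$, we have $\mu=\mu_1+\mu_2$ with $\mu_k$ carried by $\{\varrho=k\delta\}$. As $n\ge3$, the set $\Omega$ is connected, and $W$ agrees on it with a polynomial conformal Killing field $Z$. Let $V=W-Z$ on $\{\varrho<2\delta\}$ and $V=0$ elsewhere. Then $V$ is supported in $\{\varrho\le\delta\}$, and $\Div LV=\mu_1\,d\varrho$.

Consider the polynomial field
\[
Y=\Bigl(\bigl(|y'|^2-1-\tfrac{8(n-1)}{n(n-2)}|y''|^2\bigr)y',\ \bigl(2+\tfrac8{n^2}|y''|^2\bigr)y''\Bigr).
\]
Direct computation gives $\Div LY=0$ and $\langle Y,d\varrho\rangle=2\varrho+O(\varrho^2)$. Testing the equation for $V$ against $Y$ yields $\int\langle Y,d\varrho\rangle\,d\mu_1=0$. So $\mu_1=0$ if $\delta$ is small. It follows that $V=0$, and hence $LW=0$ near $\Gamma$.

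Let $U(y)=\int_\Gamma G(y-z)\,dz$. Suppose that $y$ is near $\Gamma$, and that $z\in\Gamma$ is at angle $\vartheta\in[-\pi,\pi]$ from the point of $\Gamma$ closest to $y$. Then $\langle y-z,d\varrho(y)\rangle=\varrho+O(\vartheta^2)$, and $|y-z|^2$ is comparable to $\varrho^2+\vartheta^2$. Integration in $\vartheta$ gives
\[
-\langle dU,d\varrho\rangle\ge c\varrho^{2-n}-CU,\qquad U\le C\varrho^{3-n}|\log\varrho| .
\]
Let $e$ be the unit tangent of $\Gamma$. Integrating by parts along $\Gamma$ and using \eqref{flat}, we find
\[
0=\int_\Gamma LW(e,e)=2\int_\Gamma\langle W,y\rangle-\frac2n\int_\Gamma\Div W
\ge\int\Bigl(-CU-\frac{\langle dU,d\varrho\rangle}{n-1}\Bigr)d\mu_2 .
\]
For small $\delta$, the last integrand is positive on $\{\varrho=2\delta\}$. So $\mu_2=0$.
\end{proof}

We fix such a $\delta$ from now on.

\subsection{An A Priori Bound}
Fix normal coordinates $x$ at a point $x_0\in M$. For $\xi\in\mathbb R^n$ and $r>0$, \emph{working in the chart $(\xi,r)$} means using the coordinates $y=(x-\xi)/r$ and the metric $g_r=r^{-2}g$ on $M$. As $|\xi|+r\to0$, this metric converges smoothly to the Euclidean one on bounded sets of $y$.

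The map $F\mapsto LW$, where $\Div LW=F$ on $M$, is a classical pseudodifferential operator of order $-1$ (see \cite[Chapter 7]{Taylor}). Its kernel is that of the frozen-coefficient operator, up to an error $O(d(x,x')^{2-n})$. We use three consequences.

First, with a constant that is unchanged when $g$ is replaced by $g_r$,
\begin{equation}\label{kernel}
|LW|\le C\,I_1F .
\end{equation}
Second, if $F$ is supported in $\overline\Omega$, then \eqref{kernel}, HLS and H\"older's inequality give
\begin{equation}\label{potential}
\|I_2(|LW|^2)\|_\infty\le C\bigl(\|LW\|_2^2+\|LW\|_{2n}^2\bigr)\le C\|F\|_{2n/3}^2\le C\|F\|_1^{3/n}\|F\|_\infty^{2-3/n}.
\end{equation}
This is uniform in the chart, and both estimates also hold on $\mathbb R^n$.

Third, let $|\xi_i|+r_i\to0$, and let $F_i$ be supported in $\overline\Omega$ and converge to $F$ weakly as measures. Then $LW_i\to L\mathcal GF$ in $L^1_{\rm loc}(\mathbb R^n)$, and the convergence is locally uniform if $F_i\to F$ uniformly. Indeed, the rescaled kernels converge locally uniformly off the diagonal, while their parts within distance $a$ of the diagonal have norm $O(a)$ on $L^1$ and on $L^\infty$.

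Put $\Omega_\eta=\{\delta+\eta\le\varrho\le2\delta-\eta\}$.

\begin{Lemma}\label{coercive}
There is $\eta>0$ such that the following holds in every chart with $|\xi|+r\le\eta$. Let $F\in L^\infty$ be supported in $\overline\Omega$ and satisfy, in the Euclidean norm,
\begin{equation}\label{angle}
\bigl|F+|F|\,d\varrho\bigr|\le\eta|F| .
\end{equation}
If $\Div LW=F$ on $M$, then $\eta\|F\|_1\le\bigl(\int_{\Omega_\eta}|LW|^{2/n}\bigr)^{n/2}$.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples with $\eta_i\to0$ and $\|F_i\|_1=1$. Along a subsequence, $|F_i|$ converges weakly to a probability measure $\mu$ on $\overline\Omega$, and $F_i\to-\mu\,d\varrho$ by \eqref{angle}. Hence $LW_i\to-L\mathcal G(\mu\,d\varrho)$ in $L^1_{\rm loc}$. By Fatou's lemma the limit vanishes in $\Omega$, which contradicts Lemma \ref{ring}.
\end{proof}

\begin{Proposition}\label{apriori}
There are a function $0\le\tau_*\in C_c^\infty(\mathbb R^n)$ and constants $r_*,C_*>0$ with the following properties.
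\begin{itemize}
\item[(i)] $\tau_*=1$ on $\{\varrho\le\delta\}$, $\tau_*=0$ on $\{\varrho\ge2\delta\}$, $d\tau_*\ne0$ in $\Omega$, and $\tau_*\le C|d\tau_*|$ on $\{\varrho\ge3\delta/2\}$.
\item[(ii)] For $v=G*\tau_*$, the matrix $Q_{ij}=\int_{\mathbb R^n}\partial_iv\,\partial_jv$ is not a multiple of the identity.
\item[(iii)] Work in a chart with $|\xi|+r\le r_*$. Let $0<\varphi\in W^{2,p}(M)$, and let $\Div LW=\beta\varphi^Nd\tau_*$ on $M$. Suppose that, on $\Omega$, equation \eqref{Lich} holds with $|\tau-\tau_*|\le r_*$ and $w=|A+LW|$ for some tensor $A$. Then
\[
\kappa(\varphi):=\int\varphi^N|d\tau_*|\le C_*\Bigl(1+\sup_\Omega|A|\Bigr).
\]
\end{itemize}
\end{Proposition}

\begin{proof}
Choose a smooth function $\theta(\varrho)$ equal to $1$ for $\varrho\le\delta$ and to $0$ for $\varrho\ge2\delta$, with $\theta'<0$ in between and $\theta=e^{-1/(2\delta-\varrho)}$ just below $2\delta$. Choose $v_1\in C_c^\infty(\Omega)$ with $\int(\partial_1v_1)^2\ne\int(\partial_2v_1)^2$. For an integer $k$, to be fixed below, put
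\[
\tau_*=\theta^k+a\,\Delta v_1 ,
\]
with the Euclidean Laplacian. Then $Q_{11}-Q_{22}$ is a polynomial of degree two in $a$. For small $a\ne0$, depending on $k$, properties (i) and (ii) hold and $d\tau_*$ satisfies \eqref{angle}. Moreover,
\begin{equation}\label{steep}
0<\tau_*\le Ck^{-1}|d\tau_*|\quad\text{on }\Omega_{\eta/2}.
\end{equation}
Here and in the rest of this proof, $C$ is independent of $k$. Take $r_*\le\eta$ so small that the hypothesis of (iii) implies $|\tau|\le2\tau_*$ on $\Omega_{\eta/2}$.

Let $\zeta\in C_c^\infty(\Omega)$. Multiply \eqref{Lich} by $\zeta^2/\varphi$ and use $\int\zeta^2\varphi^{-1}\Delta\varphi\le\int|d\zeta|^2$. This gives
\[
\int\zeta^2w^2\varphi^{-N-2}\le\int\bigl(\alpha|d\zeta|^2+R\zeta^2+\beta\zeta^2\tau^2\varphi^{N-2}\bigr).
\]
Let $0\le\chi\le1$ be a cutoff function equal to $1$ on $\Omega_\eta$ and supported in $\Omega_{\eta/2}$. Take $\zeta=\chi\tau_*^{1/n-1}$ and set $\phi=\tau_*\varphi^N$. Since $N-2=2N/n$, we get
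\[
\int\chi^2w^2\phi^{\frac2n-2}\le C(k)+4\int\chi^2\phi^{\frac2n}.
\]
Now $w^{2/n}\le\phi^{2/n}+w^2\phi^{2/n-2}$. So H\"older's inequality and \eqref{steep} give
\[
\Bigl(\int_{\Omega_\eta}w^{2/n}\Bigr)^{n/2}\le C(k)+C\int_{\Omega_{\eta/2}}\phi\le C(k)+Ck^{-1}\kappa(\varphi).
\]
Since $|LW|\le w+|A|$, Lemma \ref{coercive} yields
\[
\eta\beta\,\kappa(\varphi)\le C(k)+C\sup_\Omega|A|+Ck^{-1}\kappa(\varphi).
\]
Fix $k$ large enough to absorb the last term.
\end{proof}

Fix a closed ball $K\subset\Omega\cap\{\varrho>3\delta/2\}$. By (i), every positive $\varphi$ satisfies
\begin{equation}\label{control}
\int_K\varphi+\int_{\{\varrho>3\delta/2\}}\tau_*^2\varphi^{N-1}\le C\bigl(1+\kappa(\varphi)\bigr).
\end{equation}
To exclude solutions, we will force $\varphi$ to be large near the ring while keeping $A$ small on it.

\subsection{TT-Tensors Concentrated on a Layer}

\begin{Proposition}\label{layer}
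There are $r_1,\lambda_1>0$ such that, for $r\le r_1$ and $\lambda\ge\lambda_1$, the following holds in the chart $(0,r)$. There is a smooth TT-tensor $\sigma_{r,\lambda}\not\equiv0$ with
\[
\|\sigma_{r,\lambda}\|_s\le C(g,s)\,\lambda^{\frac12-\frac1s}\qquad(1<s<\infty)
\]
such that \eqref{CE} has no solution for the data $(g_r,\tau_*+a,\sigma_{r,\lambda})$, for any constant $a$ with $|a|\le r_1$.
\end{Proposition}

\begin{proof}
For $\lambda\ge2$ put $y_\lambda=(\lambda(y_1-4),y_2,\dots,y_n)$, and let
\[
\Sigma=\{|y_\lambda|<1/2\},\qquad \mathcal D=B_6\cap\{\varrho>3\delta/2\}.
\]
For small $r$, the operator $\mathcal L=\alpha\Delta+R$ is coercive on $\mathcal D$ with Dirichlet conditions. Its Green function is positive, at most $CG$, and bounded below on compact subsets of $\mathcal D\times\mathcal D$, uniformly in $r$. Let $H$ solve $\mathcal LH=\lambda\one_\Sigma$ with zero boundary values. As $\Sigma$ is a layer of thickness $1/\lambda$, we have
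\[
0\le H\le C_1\ \text{ on }\mathcal D,\qquad H\ge c\ \text{ on }K,
\]
uniformly in $r$ and $\lambda$.

Let $m$ be a large constant, to be fixed below, and define $\Lambda>0$ by $\Lambda^2=m(C_1m)^{N+1}$. Let $e^1,e^2,e^3$ be obtained from $dy_1,dy_2,dy_3$ by Gram--Schmidt orthonormalization for $g_r$. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set
\[
T=\Lambda\lambda^{1/2}\chi(y_\lambda)\,(e^2\otimes e^2-e^3\otimes e^3),\qquad
\sigma_{r,\lambda}=T-LY,\qquad \Div LY=\Div T .
\]
This is a TT-tensor. By \eqref{Lb}, $\|LY\|_s\le C\|T\|_s$ with a scale-invariant constant, which gives the asserted $L^s$ bound. Since $T(\nabla y_1,\cdot)=0$, we have $|\Div T|\le C\Lambda\lambda^{1/2}\one_{\{|y_\lambda|<1\}}$. By \eqref{kernel},
\[
|LY|\le C\Lambda\lambda^{-1/2}\log\lambda\le1
\]
for $\lambda$ large in terms of $m$. In particular $\sigma_{r,\lambda}\not\equiv0$, and $|\sigma_{r,\lambda}|\le1$ on $\Omega$.

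Suppose that $(\varphi,W)$ is a solution. Proposition \ref{apriori} gives $\kappa(\varphi)\le2C_*$, and then $|LW|\le C$ on $\Sigma$ by \eqref{kernel}. Thus $w=|\sigma_{r,\lambda}+LW|\ge\Lambda\lambda^{1/2}$ on $\Sigma$ for large $\lambda$.

Let $Z\ge0$ solve $\mathcal LZ=2\tau_*^2\varphi^{N-1}+1$ in $\mathcal D$ with zero boundary values. Assume that $2a^2(C_1m)^{N-1}\le1$. On the set $\{\varphi+Z<mH\}$ we have $\varphi\le C_1m$, and therefore
\[
\mathcal L(\varphi+Z)\ge w^2\varphi^{-N-1}\ge m\lambda\one_\Sigma=\mathcal L(mH).
\]
By the maximum principle this set is empty. Integrate $mH\le\varphi+Z$ over $K$, and use $\|Z\|_{L^1(\mathcal D)}\le C\|\mathcal LZ\|_{L^1(\mathcal D)}$ together with \eqref{control}. We get $m\le C_2$, where $C_2$ does not depend on $m,r,\lambda,a$. Choosing first $m>C_2$, and then $\lambda_1$ large and $r_1$ small, gives a contradiction.
\end{proof}

\subsection{The Exponent $q=n$}
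A rescaled ring $t\,r^{-1}\tau_*(x/r)$ has $L^n$ norm comparable to $t$. It excludes solutions when $t^{(n-2)/2}\varphi$ is large around it. To use a small $t$, we first make $\varphi$ large by means of many weaker rings at separated scales. Each of them raises $\varphi$ at a nearby point by an amount quadratic in its amplitude, while its contribution to $\int|\tau-\tau_0|^n$ is of order $n>2$ in that amplitude.

By a \emph{Euclidean solution} we mean a function $\varphi\in W^{2,p}_{\rm loc}(\mathbb R^n)$, bounded above and below by positive constants, such that
\[
\alpha\Delta\varphi+\beta\tau_*^2\varphi^{N-1}=|LW|^2\varphi^{-N-1},\qquad W=\mathcal G(\beta\varphi^Nd\tau_*),\qquad\kappa(\varphi)\le C_* .
\]
Since $|LW|=O(|y|^{1-n})$, Liouville's theorem gives
\begin{equation}\label{repr}
\varphi=\varphi(\infty)+\alpha^{-1}G*\bigl(|LW|^2\varphi^{-N-1}-\beta\tau_*^2\varphi^{N-1}\bigr),
\end{equation}
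where $\varphi(\infty)>0$ is the limit of $\varphi$ at infinity.

\begin{Lemma}\label{amplify}
There are constants $m^*,c_0>0$ and a point $P$ with $|P|\ge3$ such that every Euclidean solution, with $m=\varphi(\infty)$, satisfies
\[
m\le m^*,\qquad \varphi(P)\ge\min\{c_0,\ m+c_0m^{N-1}\}.
\]
\end{Lemma}

\begin{proof}
Let $H$ be the harmonic function on $\{\varrho>3\delta/2\}$ which vanishes on the boundary and tends to $1$ at infinity. By the maximum principle,
\[
mH\le\varphi+\alpha^{-1}G*\bigl(\beta\tau_*^2\varphi^{N-1}\one_{\{\varrho>3\delta/2\}}\bigr).
\]
Integrating over $K$ and using \eqref{control} gives $m\le m^*$.

Next we choose $P$. With $v=G*\tau_*$, we have $W_*:=\mathcal G(\beta\,d\tau_*)=-\frac12dv$. Hence
\[
|LW_*|^2-\beta\tau_*^2=|\nabla^2v|^2-(\Delta v)^2=\partial_i\partial_jb_{ij},\qquad b_{ij}=|dv|^2\delta_{ij}-\partial_iv\,\partial_jv .
\]
Set $\Xi=\alpha^{-1}G*(\partial_i\partial_jb_{ij})$. We have $\partial^kb=O(|y|^{2-2n-k})$, so $b$ is integrable. To evaluate $\Xi(y)$ for large $y$, cut $b$ off between the radii $|y|/4$ and $|y|/2$. The outer part contributes $O(|y|^{2-2n})$. Integrating by parts in the inner part, and using that $G$ is harmonic away from $0$, we obtain
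\[
\alpha\,\Xi(y)=-Q_{ij}\,\partial_i\partial_jG(y)+o(|y|^{-n}).
\]
By Proposition \ref{apriori}(ii), the main term is $|y|^{-n}$ times a non-zero spherical harmonic of degree two. We can therefore fix $P$ with $|P|\ge3$ and $\Xi(P)>0$.

Let $S=\sup\varphi$ and $\kappa=\kappa(\varphi)$. By \eqref{identity} and the maximum principle, $\varphi^{N+2}\le m^{N+2}+C\,G*|LW|^2$. Since $N(2-\frac3n)=N+2-\frac Nn$, estimate \eqref{potential} gives
\[
S^{N+2}\le m^{N+2}+C\kappa^{3/n}S^{N+2-N/n}.
\]
We distinguish three cases, in terms of a small constant $m_1>0$.
\begin{itemize}
\item \emph{Case 1: $S>2m$.} Then $S^N\le C\kappa^3\le C$. Since also $0<\kappa\le CS^N$, we get $\kappa\ge c$, and so $\int_{B_2}\varphi\ge c$. As $\alpha\Delta\varphi+C\varphi\ge0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\varphi(P)\ge c$.
\item \emph{Case 2: $S\le2m$ and $m\le m_1$.} Then $|LW|\le Cm^N(1+|y|)^{1-n}$. Formula \eqref{repr} gives first $\varphi\ge m-Cm^{N-1}\ge m/2$, and then $\varphi=m(1+O(m^{N-2}))$ uniformly. Hence $|m^{-N}LW-LW_*|\le Cm^{N-2}(1+|y|)^{1-n}$. Inserting this in \eqref{repr}, we get, for small $m_1$,
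\[
\varphi(P)=m+m^{N-1}\bigl(\Xi(P)+O(m^{N-2})\bigr)\ge m+\tfrac12\Xi(P)\,m^{N-1}.
\]
\item \emph{Case 3: $m>m_1$.} The function $\varphi$ is superharmonic outside $B_2$. Therefore $\varphi(P)\ge m\bigl(1-(2/|P|)^{n-2}\bigr)\ge m_1/3$.
\end{itemize}
The lemma follows with $c_0$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}(a)]
\emph{Step 1: the mean curvature.} Let $\varphi_0$ solve \eqref{Lich} with $\tau=\tau_0$ and $w=|\sigma|$, and put $m_0=\varphi_0(x_0)$. Take $m>0$ so small that $\gamma=1+c_0m^{N-2}$ satisfies $\gamma\le2$ and $m\gamma\le c_0$. Given an integer $J$, define $t_1,\dots,t_J>0$ by
\begin{equation}\label{amplitudes}
t_j^{\frac{n-2}2}m_0\gamma^{j-1}=m\quad(j<J),\qquad t_J^{\frac{n-2}2}m_0\gamma^{J-1}=2m^* .
\end{equation}
For small $r$, put $\xi_1=0$, $\xi_{j+1}=\xi_j+r^jP$ and
\[
\tau=\tau_0+\sum_{j=1}^J\tau_j,\qquad \tau_j(x)=t_jr^{-j}\,\tau_*\Bigl(\frac{x-\xi_j}{r^j}\Bigr).
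\]
The supports of $\tau_1,\dots,\tau_J$ are disjoint for small $r$. So, with $C$ independent of $m$ and $J$,
\[
\|\tau-\tau_0\|_n^n\le C\sum_{j=1}^Jt_j^n\le\frac{Cm^N}{1-\gamma^{-N}}+C\gamma^{-N(J-1)}\le Cm^2+C\gamma^{-N(J-1)} .
\]
Fix $m$, and then $J$, so that this is at most $\epsilon^n$.

We claim that there is no solution for small $r$. Suppose instead that there are solutions $(\varphi,W)$ along a sequence $r\to0$. From now on, constants may depend on everything except $r$. We refer to the chart $(\xi_j,r^j)$ as chart $j$.

\emph{Step 2: $\varphi$ is bounded.} Write $W=\sum W_j$ with $\Div LW_j=\beta\varphi^Nd\tau_j$. Let $\kappa_j=\kappa(t_j^{(n-2)/2}\varphi)$, computed in chart $j$. By \eqref{kernel},
\begin{equation}\label{tail}
|LW_j|_g\le C\kappa_j\,r^{j(n-2)}d(x,\xi_j)^{1-n}\qquad\text{when }d(x,\xi_j)\ge2r^j .
\end{equation}
Let $i\ne j$, and let $x$ stay in a compact subset of $\mathbb R^n\setminus\{P\}$ in chart $i$. Then $d(x,\xi_j)\ge\max\{2r^j,cr^i\}$ for small $r$. Consequently, on such a set,
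\begin{equation}\label{interaction}
r^i\Bigl|\sigma+\sum_{j\ne i}LW_j\Bigr|_g\le Cr\bigl(1+\max_j\kappa_j\bigr).
\end{equation}
Apply Remark \ref{scaling} with parameters $(r^i,t_i)$. On $\Omega$ the mean curvature becomes $\tau_*+r^i\tau_0/t_i$. Proposition \ref{apriori} and \eqref{interaction} give $\kappa_i\le C_*+Cr(1+\max_j\kappa_j)$. Hence
\begin{equation}\label{kappas}
\max_j\kappa_j\le C_*+O(r).
\end{equation}
Let $S=\max\varphi$. Since $\Vol(\E)\to0$, we can use \eqref{usup}. Applying \eqref{potential} to each $W_j$ in chart $j$, we get
\[
S^{N+2}\le C+C\sum_j\|I_2(|LW_j|^2)\|_\infty\le C+CS^{N+2-N/n}.
\]
Thus $S\le C$.

\emph{Step 3: the limit on $M$.} We pass to subsequences freely. On compact subsets of $M\setminus\{x_0\}$ we have $\tau=\tau_0$ for small $r$, and $LW\to0$ uniformly by \eqref{tail}. There,
\[
\alpha\Delta\varphi+C\varphi\ge c\,|\sigma+LW|^2 .
\]
By the maximum principle, $\varphi\ge c$ on a small ball where $\sigma\ne0$. The weak Harnack inequality extends this lower bound to each compact subset of $M\setminus\{x_0\}$. By elliptic estimates, $\varphi$ converges in $C^1_{\rm loc}(M\setminus\{x_0\})$ to a bounded positive solution of the equation that defines $\varphi_0$.

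A point has zero capacity, so the limit extends across $x_0$ as a supersolution of $\alpha\Delta+C$. It is therefore bounded below by a positive constant. Its Laplacian is then bounded, and the singularity is removable. By uniqueness, the limit is $\varphi_0$.

\emph{Step 4: the limits in the charts.} Suppose that $\tau=\tau_0$ on an annulus $\{a\le|x-\xi|\le b\}$ close to $x_0$. On this annulus $\Delta\varphi\ge-C$, and $|x-\xi|^{-1/2}$ is superharmonic because $n\ge3$. The maximum principle gives
\begin{equation}\label{neck}
\varphi(x)\ge\min_{|x'-\xi|=b}\varphi(x')-S\Bigl(\frac a{|x-\xi|}\Bigr)^{1/2}-C\bigl(b^2-|x-\xi|^2\bigr).
\end{equation}
We prove the following by induction on $j=1,\dots,J$. In chart $j$, the function $\varphi$ converges locally uniformly on $\mathbb R^n\setminus\{P\}$ to a function $\varphi_j$, such that $t_j^{(n-2)/2}\varphi_j$ is a Euclidean solution and
\begin{equation}\label{induction}
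\varphi_j(\infty)\ge m_0\gamma^{j-1}.
\end{equation}
For $j<J$, this statement implies $\varphi_j(P)\ge m_0\gamma^j$, by \eqref{amplitudes} and Lemma \ref{amplify}.

Assume the statement for the indices below $j$. Apply \eqref{neck} with $\xi=\xi_j$, $a=2|P|r^j$ and $b=b_0r^{j-1}$, where $b_0>0$ is small. For small $r$, this annulus meets none of the supports of $\tau_1,\dots,\tau_J$. Its outer boundary is $\{|y-P|=b_0\}$ in chart $j-1$ if $j>1$, and $\{|x|=b_0\}$ if $j=1$. Letting $r\to0$ and then $b_0\to0$, we get in chart $j$
\[
\liminf_{r\to0}\varphi(y)\ge m_0\gamma^{j-1}-C|y|^{-1/2},
\]
locally uniformly for $|y|\ge2|P|$.

As in Step 3, the weak Harnack inequality and elliptic estimates now give a bounded positive $C^1_{\rm loc}$ limit $\varphi_j$ on $\mathbb R^n\setminus\{P\}$. After the rescaling of Remark \ref{scaling}, only $LW_j$ survives in $\sigma+LW$, by \eqref{interaction}. It converges locally uniformly to $L\mathcal G(\beta t_j^n\varphi_j^Nd\tau_*)$. The singularity of $\varphi_j$ at $P$ is removable, again as in Step 3. With \eqref{kappas}, this shows that $t_j^{(n-2)/2}\varphi_j$ is a Euclidean solution, and \eqref{induction} holds.

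For $j=J$ we obtain a Euclidean solution whose value at infinity is at least $2m^*$. This contradicts Lemma \ref{amplify}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistence}(b)]
Let $r\le r_1$, $\lambda\ge\lambda_1$ and $t=r(1+|\tau_0|)/r_1$. By Proposition \ref{layer} and Remark \ref{scaling}, system \eqref{CE} has no solution for the metric $g$ and
\[
\tau=\tau_0+\frac{1+|\tau_0|}{r_1}\,\tau_*(x/r),\qquad \sigma=t^{1-n}r\,\sigma_{r,\lambda}.
\]
For $1<s<\infty$, these data satisfy
\[
\|\tau-\tau_0\|_q\le Cr^{n/q},\qquad
\|\tau-\tau_0\|_q^{n-1}\|\sigma\|_s\le C\,r^{n\left(\frac{n-1}q+\frac1s-1\right)}\lambda^{\frac12-\frac1s}.
\]

Suppose first that $s<2$. Increasing $s$, we may assume $s>1$. Fix $r$ so that $\ell\|\tau-\tau_0\|_q^{n-1}\le\epsilon/2$. This is possible if $q<\infty$, and $r=r_1$ will do if $\Y>0$. Then \eqref{small} holds for large $\lambda$.

If $q\le n$, apply part (a) to any smooth non-zero TT-tensor, for instance one from Proposition \ref{layer}.

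In the remaining case, $s\ge2$, $q>n$ and $\frac{n-1}q+\frac1s>1$, so both exponents are finite. Fix $\lambda=\lambda_1$. Then \eqref{small} holds for small $r$.
\end{proof}

Theorem \ref{existence} with $s=\infty$ and Theorem \ref{nonexistence}(a) together give the exact exponent for perturbations of CMC data, in every Yamabe class.

\begin{Corollary}
Let $g$, $\tau_0$ and $\sigma$ be as in \eqref{data}, with $g$ smooth and $\sigma\not\equiv0$, and let $1\le q\le\infty$. System \eqref{CE} is solvable for all smooth $\tau$ in some $L^q$-neighborhood of $\tau_0$ if and only if $q>n$.
\end{Corollary}

\end{document}
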